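\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{The exponent $2/3$ for chromatic numbers of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em Abstract.}
We show that, whatever distance is forbidden, a closed hyperbolic surface of genus $g$ can be colored with $O(g^{2/3})$ colors. This improves the linear bound of Parlier and Petit. The new bound is sharp up to a constant factor if an arbitrarily short interval of distances is forbidden. For a single forbidden distance $d$, we determine both of the Parlier--Petit exponents for measurable colorings: the largest measurable chromatic number is $g^{2/3+o(1)}$ in terms of the genus and $e^{(1+o(1))d}$ in terms of the distance.

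\section{Introduction}

Let $S$ be a metric space and let $d>0$. We write $\chi(S,d)$ for the least number of classes in a partition of $S$ such that no class contains two points at distance $d$, and $\chi(S)$ for the supremum over $d$. Requiring the classes to be measurable gives the numbers $\chi_m(S,d)$ and $\chi_m(S)$. Finding $\chi(\R^2)$ is the Hadwiger--Nelson problem. The answer is at most $7$ and at least $5$ \cite{deGrey}, and a recent preprint \cite{OpenAI} raises the lower bound to $6$. For the hyperbolic plane $\Hyp$, the known upper bounds grow linearly with $d$ \cite{Kloeckner,PP2}, while the known lower bounds stay bounded even in the measurable case \cite{DG}.

Parlier and Petit \cite{PP} studied these numbers for hyperbolic surfaces. They proved that $\chi(S,d)\le Ce^d$ for all complete surfaces and that $\chi(S)\le Cg$ for closed surfaces of genus $g$. By embedding complete graphs, they found surfaces that need $ce^{d/2}$ and $c\sqrt g$ colors respectively. They left open the true growth rates $e^{\alpha d}$ and $g^\beta$, with $\alpha,\beta\in[\frac12,1]$. We know of no later improvement of these exponents. The closest result is Golubev's spectral bound \cite{Golubev}: on any finite area surface, a measurable coloring which separates the ends of every geodesic arc of length $d$, minimizing or not, uses at least $e^{d/2}/(d+1)$ colors.

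Our first theorem lowers the exponent in the genus.

\begin{theorem}\label{thm:upper}
There is a constant $C_1$ such that, for all closed hyperbolic surfaces $S$ of genus $g\ge2$,
$$\chi(S)\le\chi_m(S)\le C_1\,g^{2/3}.$$
For $d\ge2$, the same number of colors suffices to forbid all distances in $[d-1,d+1]$ at once.
\end{theorem}

The second assertion is optimal, even if the interval is made as short as one likes.

\begin{theorem}\label{thm:interval}
There is a constant $C_2>0$ with the following property. For all $g\ge2$ and $0<\eps\le1$, there are a closed hyperbolic surface $S$ of genus $g$ and a number $d\ge2$ such that any coloring of $S$, measurable or not, which forbids the distances in $[d-\eps,d+\eps]$ uses at least $C_2\,g^{2/3}$ colors.
\end{theorem}

When just one distance is forbidden, a coloring may exploit very small scales. We show that measurable colorings gain nothing in the exponent by doing so.

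\begin{theorem}\label{thm:meas}
For every large $d$ there is a closed hyperbolic surface $S_d$, of genus $\lceil e^{3d/2}\rceil+1$, such that
$$\chi_m(S_d,d)\ge e^{(1-o(1))d}\qquad(d\to\infty).$$
\end{theorem}

Every large genus occurs here. The colorings behind the bound $Ce^d$ of \cite{PP} become Borel if each point takes the color of the first ball containing it. Hence
$$\sup_S\chi_m(S,d)=e^{(1+o(1))d}\qquad\text{and}\qquad \sup_{S\text{ of genus }g}\chi_m(S)=g^{2/3+o(1)},$$
so the measurable exponents are $\alpha=1$ and $\beta=\frac23$.

For arbitrary colorings and a single distance we do not determine the exponents. We obtain $\frac12\le\beta\le\frac23$, and the range for $\alpha$ is unchanged. By Theorem \ref{thm:meas}, lowering either upper exponent would require nonmeasurable colorings. Davies \cite{Davies} has shown that $\chi(\R^n)=\chi_m(\R^n)$ for $n\ge4$, but we have no such transfer for hyperbolic surfaces.

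Section 2 collects the tools. Section 3 proves Theorems \ref{thm:upper} and \ref{thm:interval}, and Section 4 proves Theorem \ref{thm:meas} by a random construction.

\section{Preliminaries}

\subsection{Colorings}

Surfaces are connected and orientable. Distances are denoted by $d_S$ on a surface $S$ and by $\dist$ in $\Hyp$. For $I\subset(0,\infty)$, an \emph{$I$-coloring} gives different colors to any two points whose distance lies in $I$. We put
$$I_d=[d-\min(1,d/2),\ d+\min(1,d/2)].$$
Two sets \emph{conflict} if some point of the first and some point of the second have distance in $I_d$. We often use that a graph of maximal degree $\Delta$ is $(\Delta+1)$-colorable. The letters $c,C$ denote positive constants which may change from line to line. They are absolute until Section \ref{ss:construction}.

\subsection{Thin parts of hyperbolic surfaces}

We refer to \cite{Buser} for collars and for hyperbolic trigonometry.

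\begin{lemma}\label{lem:pieces}
A closed hyperbolic surface $S$ of genus $g$ has a partition into at most $Cg$ Borel \emph{pieces}, each with one or two marked points called its \emph{anchors}, such that:
\begin{enumerate}
\item every boundary point of a piece is within distance $2$ of one of its anchors;
\item for $d\ge100$, each piece has a Borel $I_d$-coloring, with respect to $d_S$, with at most $C$ colors.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $3g-3$ simple closed geodesics of length at most $2\arcsinh1$. Their standard collars are disjoint and are foliated by circles of length less than $3$. Each collar is a piece, with one anchor on each boundary circle. Outside the collars the injectivity radius is at least $\arcsinh 1$, so a maximal $1$-separated subset of this region has $O(g)$ points. These points are the other anchors, and their Voronoi cells in the region are the other pieces.

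Only (2) for a collar needs an argument. Let $\rho\in[-w,w]$ be the signed distance to the core, and let $\Delta$ be the distance in $S$ between the two boundary circles. A shortest path between points $x,y$ of the collar stays inside it, or leaves and returns through the same end, or uses both ends. Thus
$$d_S(x,y)=\min\{|\rho(x)-\rho(y)|,\ 2w+\Delta-|\rho(x)-\rho(y)|\}+O(1).$$
Slice the collar according to $\lfloor\rho\rfloor$. No slice conflicts with itself, and each conflicts with boundedly many others.
\end{proof}

In the other direction, long collars allow a surface to imitate a metric graph.

\begin{lemma}\label{lem:pinch}
Let $\Gamma$ be a connected trivalent graph with $2g-2$ vertices and edge lengths $\lambda_e>0$. There are closed surfaces $S_T$ of genus $g$ and points $x_e\in S_T$ such that, as $T\to\infty$,
$$d_{S_T}(x_e,x_{e'})=T\,d_\Gamma(e,e')+o(1),$$
where $d_\Gamma(e,e')$ is the distance between the midpoints of $e$ and $e'$.
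\end{lemma}

\begin{proof}
Glue pairs of pants according to $\Gamma$, give the cuff $e$ the length $4e^{-T\lambda_e/2}$, and choose $x_e$ on this cuff. In a pair of pants with boundary lengths $\ell_1,\ell_2,\ell_3$, the distance $s$ between the first two boundary curves satisfies
$$\cosh s=\frac{\cosh(\ell_3/2)+\cosh(\ell_1/2)\cosh(\ell_2/2)}{\sinh(\ell_1/2)\sinh(\ell_2/2)}.$$
So $s=T(\lambda_1+\lambda_2)/2+o(1)$. Concatenating such segments with arcs of cuffs gives the upper bound. For the lower bound, list the cuffs met by a path and erase the loops from this list.
\end{proof}

\subsection{Two probabilistic lemmas}

The first lemma is a variant of the procedure used by Thorup and Zwick \cite{TZ} to select centers for routing in networks. We let the sample sizes decrease geometrically, which controls a second moment with no logarithmic loss.

\begin{lemma}\label{lem:sample}
Let $f_1,\dots,f_u$ be real functions on a set $V$ of size $n$. For $A\subset V$ and $w\in V$, put $c_A(w)=\#\{i: f_i(w)<\min_Af_i\}$, with $\min_\emptyset=\infty$. For every $k\ge1$ there is a set $A$ with $|A|\le2k$ and
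$$\sum_{w\in V}c_A(w)^2\le 342\,nu^2/k^2 .$$
\end{lemma}

\begin{proof}
Let $W\subset V$ and $s>0$, and let $A'$ be a uniform random subset of $W$ of size $\min(\lfloor s\rfloor,|W|)$. In any fixed ordering of $W$, the expected number of elements preceding all of $A'$ is at most $|W|/s$. So some $A'$ satisfies $\sum_{w\in W}c_{A'}(w)\le u|W|/s$. Then at most $|W|/16$ elements of $W$ have $c_{A'}(w)>16u/s$.

Start with $W_0=V$. Apply this to $W_j$ with $s=2^{-j}k$, and let $W_{j+1}$ be the set of exceptional elements. The union $A$ of the samples has at most $2k$ elements, and $c_A\le16\cdot2^ju/k$ on $W_j\setminus W_{j+1}$. The sum of squares is thus at most $\sum_j16^{-j}n(16\cdot2^ju/k)^2$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $\varphi$ be a uniform random bijection between two sets of size $h$.
\begin{enumerate}
\item For subsets $\Lambda,\Lambda'$ of the source and target, $\Pr[\varphi(\Lambda)\cap\Lambda'=\emptyset]\le\exp(-|\Lambda||\Lambda'|/h)$.
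\item If $0\le z_{ij}\le1$ and $\mu=h^{-1}\sum z_{ij}$, then $\Pr[\sum_iz_{i\varphi(i)}\ge s]\le2^{-s}\exp(e\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), reveal the images of the points of $\Lambda$ one by one. For (2), use $2^z\le1+z$ and expand the product $\prod_i(1+z_{i\varphi(i)})$. Any $l$ prescribed values of $\varphi$ occur with probability at most $(h-l)!/h!\le(e/h)^l$. So the product has expectation at most $\sum_l(e\mu)^l/l!$, and Markov's inequality applies.
\end{proof}

\section{Bounds in terms of the genus}

\subsection{Upper bounds}

We prove Theorem \ref{thm:upper} by constructing a Borel $I_d$-coloring for every $d>0$.

For $d<100$ we argue as in \cite{PP}. The Voronoi cells of a maximal $d/5$-separated set have diameter at most $2d/5$, and conflicting cells have centers within $2d$ of each other. Lifting to $\Hyp$ and comparing areas shows that each cell conflicts with boundedly many others. So boundedly many colors suffice.

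Now let $d\ge100$ and $R=d/2$. Any ball $B(v,R+10)$ in $S$ can be colored with $O(1)$ colors. Indeed, $B(v,12)$ has a $1$-dense subset of bounded size, as one sees in $\Hyp$. The balls of radius $R-1$ around these points cover $B(v,R+10)$, and they have diameter less than $d-1$. We will color a few such large balls first, chosen so that few conflicts remain outside them.

Take the pieces of Lemma \ref{lem:pieces}. Let $V$ be the disjoint union of their sets of anchors, and let $n=|V|\le Cg$.

\begin{lemma}\label{lem:half}
Any family $\mathcal U$ of $u\ge1$ pieces contains at least $u/2$ pieces whose union has a Borel $I_d$-coloring with $C(un)^{1/3}$ colors.
\end{lemma}

\begin{proof}
Let $k=(un)^{1/3}$. Apply Lemma \ref{lem:sample} to the functions $d_S(v,\cdot)$ on $V$, where $v$ runs over the at most $2u$ anchors of $\mathcal U$. We get $A\subset V$ with $|A|\le2k$ and $\sum_wc_A(w)^2\le Cku$. The set $N=\{x:d_S(x,A)\le R+10\}$ can be colored with $O(k)$ colors.

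Say that $P\in\mathcal U$ \emph{reaches} a piece $Q$ if $P=Q$, or if $d_S(v,w)<d_S(v,A)$ for some anchors $v$ of $P$ and $w$ of $Q$. We claim that $P$ reaches $Q$ whenever there are $x\in P\setminus N$ and $z\in Q$ with $d_S(x,z)\le R+1$. If $P\ne Q$, a shortest path from $x$ to $z$ meets $\partial P$ and then $\partial Q$. Choose anchors $v,w$ within distance $2$ of these two points. Then
$$d_S(x,v)+d_S(v,w)\le R+7<d_S(x,A)\le d_S(x,v)+d_S(v,A),$$
which proves the claim.

Join distinct pieces $P,P'\in\mathcal U$ by an edge if $P\setminus N$ and $P'\setminus N$ conflict. In that case both reach the piece containing the midpoint of a shortest path between two conflicting points. The number of pieces reaching $Q$ is at most the sum of $c_A$ over the anchors of $Q$, plus one if $Q\in\mathcal U$. So the number of edges is at most
$$3u+3\sum_wc_A(w)^2\le Cku.$$
At least half of the pieces therefore have degree $O(k)$, and the graph they induce has a coloring with $O(k)$ colors. Give each of their points outside $N$ a pair of colors: that of its piece, and the one from Lemma \ref{lem:pieces}(2). Their points in $N$ keep the colors of $N$.
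\end{proof}

Apply the lemma repeatedly to the pieces not yet colored, with new colors each time. The total number of colors is at most $C\sum_{j\ge0}(2^{-j}n^2)^{1/3}\le C_1g^{2/3}$. This proves Theorem \ref{thm:upper}.

\subsection{Lower bounds}

To prove Theorem \ref{thm:interval}, we construct a graph of chromatic number at least $cq^2$, and then realize it approximately on surfaces of genus $O(q^3)$.

Let $q$ be a large integer and take $N=\lfloor q^3/12\rfloor$ points. For each \emph{type} $i\in\{1,2,3\}$, give each point an independent uniform label in $\{1,\dots,q\}^2$. The points with a given label of type $i$ form a \emph{line}. The $q$ lines of type $i$ with a given first coordinate form a \emph{block}.

The expected number of pairs of points which share a line of one type and a block of another type is at most $6\binom N2q^{-3}\le N/4$. There are $q^{3q}$ ways to select one line in each block. For each selection, the number of points whose three lines are all selected is binomial with mean at most $1$. It reaches $4q$ with probability at most $1/(4q)!\le q^{-4q}$. So we may fix the labels in such a way that there are at most $N/2$ pairs as above and no selection captures $4q$ points. Delete one point from each of these pairs.

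Call two of the remaining points \emph{adjacent} if they lie on different lines of one block. By the deletion, adjacent points share no line. An independent set meets at most one line in each block, so it has fewer than $4q$ points. The adjacency graph thus has chromatic number at least $N/(8q)\ge cq^2$.

Now form a metric graph with a vertex for each point and each line. Join each point to its three lines, and any two lines of a block to each other, by edges of length $1$. There are $O(q^3)$ edges, and adjacent points are at distance $3$.

To lower the degrees, split the edges at each vertex into two groups. At a line, these are the edges to points and the edges to lines. At a point, take groups of sizes one and two. Within each group, identify initial segments of length at most $1/10$, so that the group leaves the vertex as a single segment and then branches as a binary tree. A path of the form point--line--line--point changes group at both lines, so it still has length $3$. A path which crosses four or more of the original edges has length at least $3.2$. Hence adjacent points are still at distance exactly $3$.

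Keep a component on which the adjacency graph has the largest chromatic number. Attach a loop at each vertex of degree one, and suppress the vertices of degree two. On both sides of each point, at the same tiny distance, attach a pendant edge ending in a loop. The result is a trivalent graph with $O(q^3)$ vertices in which the points are midpoints of edges. Further pendant edges with loops bring the number of vertices to $2g-2$, for any $g\ge Cq^3$. By Lemma \ref{lem:pinch}, for large $T$ all adjacent pairs have distance within $\eps$ of $d=3T$ on $S_T$. Taking $q$ of order $g^{1/3}$ proves Theorem \ref{thm:interval}, as small genera only affect $C_2$.

\section{Lower bounds for measurable colorings in terms of $d$}

The surfaces of Theorem \ref{thm:meas} are glued from polygons along a random graph, by randomly perturbed isometries. Each polygon contains a small disc. The random graph ensures that any large family of discs is joined by many arcs of length about $d$. The perturbations ensure that, however one point is chosen in each disc, many of these lengths are extremely close to $d$. We begin by showing that a measurable set which avoids $d$ cannot have many such near misses.

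\subsection{From exact to approximate distances}

Fix $o\in\Hyp$. The \emph{direction} of a point is its polar angle at $o$. We write $|A|$ for the measure of a subset of $\Hyp$ or $\Hyp\times\Hyp$. Comparing exact with thickened distance counts is a familiar idea in Euclidean space \cite{Bourgain}. We need a version which applies to a selected family of arcs.

\begin{lemma}\label{lem:analytic}
There is an absolute constant $r_0>0$ with the following property. Let $d$ be large and $e^{-d}\le\eps\le1$. Consider a finite directed multigraph in which each edge $e$ carries an isometry $h_e$ with $|\dist(o,h_eo)-d|\le1$. Call the directions of $h_eo$ and $h_e^{-1}o$ the \emph{initial} and \emph{final} directions of $e$. Suppose that every angular interval of length $\eps$ contains the initial directions of at most $\mu$ edges leaving any given vertex, and the final directions of at most $\mu$ edges entering it.

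Let $A_x\subset B(o,r_0)$ be Borel sets such that $\dist(p,h_eq)\ne d$ for all edges $e:x\to y$ and all $(p,q)\in A_x\times A_y$. Then
$$\sum_{e:x\to y}\bigl|\{(p,q)\in A_x\times A_y:\ |\dist(p,h_eq)-d|\le3\eps\}\bigr|\le Cd\mu\eps\sum_x|A_x|.$$
\end{lemma}

\begin{proof}
By splitting the edges into boundedly many families, we may assume that all initial directions lie in an interval of small absolute length $\sigma_0$, and likewise all final directions. Let $B'=B(o,2r_0)$, and fix a smooth $\psi\ge0$ with compact support in $B'$ and $\psi=1$ on $B(o,r_0)$. For $|s-d|\le3\eps$ put
$$T_e^sf(p)=\psi(p)\int_{\{q\,:\,\dist(p,h_eq)=s\}}\psi f,$$
the integral being with respect to arclength. We view $T^s_e$ as an operator on $\bigoplus_xL^2(B')$ which maps the summand $y$ to the summand $x$. Its adjoint has the same form with $h_e^{-1}$ in place of $h_e$. Circles meet $B'$ in arcs of bounded length, so $\|T^s_e\|\le C$ by Schur's test.

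Fix $s$ and let $E_e=T_e^s-T_e^d$. We claim that if $e,e'$ leave the same vertex and their initial directions differ by $\sigma$, then
\begin{equation}\label{eq:orth}
\|E_e^*E_{e'}\|\le C\min(1,\eps/\sigma)^2 .
\end{equation}
We may assume that $\sigma/\eps$ is large. For $q,q'\in B'$, let $(\rho,\theta)$ and $(\rho',\theta')$ be the polar coordinates of $h_eq$ and $h_{e'}q'$. These angles are within $Ce^{-d}$ of the initial directions, so $|\theta-\theta'|\asymp\sigma$. Write $p=(p_0,p_1,p_2)$ in the hyperboloid model centered at $o$, and set $\omega_\theta(p)=\log(p_0-p_1\cos\theta-p_2\sin\theta)$. By the law of cosines,
\begin{align*}
z_1(p)&:=\dist(p,h_eq)-\rho=\omega_\theta(p)+O(e^{-2d}),\\
z_2(p)&:=\frac{\dist(p,h_{e'}q')-\rho'-z_1(p)}{\theta'-\theta}=\partial_\theta\omega_\theta(p)+O(\sigma),
\end{align*}
with errors measured in $C^4(B')$. The gradients of $\omega_\theta$ and $\partial_\theta\omega_\theta$ at $o$ are orthonormal. So for small $r_0$ and $\sigma_0$, the functions $z_1,z_2$ are coordinates on $B'$, and in these coordinates $\psi^2\,dp$ has a density $\Phi_{q,q'}$ with uniformly bounded support and $C^2$ norm. The kernel of $(T_e^{s_1})^*T_{e'}^{s_2}$ is
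$$\frac{\psi(q)\psi(q')}{|\theta'-\theta|}\ \Phi_{q,q'}\Bigl(s_1-\rho,\ \frac{s_2-s_1+\rho-\rho'}{\theta'-\theta}\Bigr).$$
Its mixed derivative in $s_1,s_2$ is $O(\sigma^{-3})$. So the kernel of $E_e^*E_{e'}$ is $O(\eps^2\sigma^{-3})$, and it vanishes unless $|\rho-\rho'|\le C\sigma$. When one of $q,q'$ is fixed, this confines the other to a set of area $O(\sigma)$. Schur's test gives \eqref{eq:orth}.

If $e,e'$ leave different vertices, then $E_e^*E_{e'}=0$. Hence
$$\sum_{e'}\|E_e^*E_{e'}\|^{1/2}\le C\mu\log(2/\eps)\le C\mu d,$$
and the same holds for $E_eE_{e'}^*$ by using final directions. The Cotlar--Stein lemma \cite[Chapter VII]{Stein} states that these two bounds imply $\|\sum_eE_e\|\le C\mu d$. For $f=(1_{A_x})_x$ we have $\langle T_e^df,f\rangle=0$, so $\sum_e\langle T_e^sf,f\rangle\le C\mu d\sum_x|A_x|$. Integrating over $s$ finishes the proof.
\end{proof}

\subsection{The construction}\label{ss:construction}

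Put $t=e^{d/2}$ and $n=\lceil t^3\rceil$, and fix $0<\kappa<1/10$. It suffices to find, for all large $d$, a surface $S$ of genus $n+1$ with $\chi_m(S,d)\ge t^{2-5\kappa}$.

We will choose, in this order, a small number $\eta$, a group $F$, and small numbers $\tau$ and $r$. From now on $c,C$ may depend on these choices, but not on $d$. We write $A\lessapprox B$ if $A\le t^{K\eta}B$ for large $d$, with $K$ absolute. This notation absorbs constants and powers of $d$. We take $\eta$ so small that every exponent $K\eta$ which occurs is less than $\kappa/10$. An event holds \emph{with high probability} if its probability tends to $1$ as $d\to\infty$.

Let $F=\langle a,b\rangle$ be a Schottky group uniformizing a pair of pants with three funnels attached. There are four half-planes $D_s$, $s\in\{a^{\pm1},b^{\pm1}\}$, with disjoint closures in $\overline\Hyp$, such that $s$ maps the exterior of $D_{s^{-1}}$ onto the interior of $D_s$. Place $o$ outside them, in the interior of the convex hull of the limit set. We identify elements of $F$ with reduced words and put $\|w\|=\dist(o,wo)$.

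As the three cuffs shrink, the bottom of the Laplace spectrum tends to $0$, and so the critical exponent $\delta$ tends to $1$ \cite{Patterson}. Fix $F$ with $\delta>1-\eta$. By Lax and Phillips \cite{LP},
\begin{equation}\label{eq:count}
\#\{w:\|w\|\le\rho\}\sim c\,e^{\delta\rho}\qquad(\rho\to\infty).
\end{equation}
Comparing areas gives two further bounds. Any ball of radius $\rho$ contains at most $Ce^\rho$ points of $Fo$. An angular interval of length $\phi$ contains the directions of at most $C(1+t\phi)$ points $wo$ with $\|w\|=d/2+O(1)$.

Let $F$ act transitively on $[n]=\{1,\dots,n\}$ on the right, and let $X$ be the graph with edges $x\to xa$ and $x\to xb$. For each $x$, choose $\gamma_x=\exp\xi_x$ with $\xi_x$ in a Euclidean ball of radius $\tau$ about $0$ in $\mathfrak{sl}_2(\R)$. Let $\Pi_x$ be the region bounded by $\gamma_xD_a$, $D_{a^{-1}}$, $D_b$ and $D_{b^{-1}}$. Glue $\Pi_{xa}$ to $\Pi_x$ by $\gamma_xa$, and $\Pi_{xb}$ to $\Pi_x$ by $b$. This gives a complete surface $Y$, without cusps, which retracts onto $X$. We define $S$ to be the double of the convex core of $Y$. Its Euler characteristic is $-2n$, so its genus is $n+1$. Distances between points of the core are the same in $Y$ and in $S$, because folding $S$ onto the core preserves lengths.

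Let $B=B(o,r)$, where $r\le r_0$, and let $B_x$ be its copy in $\Pi_x$. Write $h(x,w)$ for the product of the gluing maps along the path which starts at $x$ and spells $w$. The geodesic arcs of $Y$ from $p\in B_x$ to $q\in B_y$ correspond to the words $w$ with $xw=y$, and they have lengths $\dist(p,h(x,w)q)$. For small $\tau$ and $r$ we have the following, with $C_0$ depending only on $F$ and $o$.
\begin{itemize}
\item[(G1)] The word $w$ has at most $C_0\|w\|$ letters. For each prefix $w_1$ of $w$, the segment from $o$ to $h(x,w)o$ passes within $C_0$ of $h(x,w_1)o$.
\item[(G2)] $\dist(o,h(x,w)o)\ge(1-\eta/2)\|w\|$.
\item[(G3)] The discs $B_x$ lie in the convex core.
\end{itemize}
Property (G1) holds because the segment crosses each intermediate polygon from one side to another, and the four half-planes are uniformly separated in $\overline\Hyp$. This applies to any choice of perturbations along the word. Removing them one at a time therefore changes the distance by $O(\tau)$ per letter, which gives (G2). As $\tau\to0$, the limit set seen from $\Pi_x$ converges uniformly to that of $F$, which gives (G3).

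\begin{lemma}\label{lem:words}
After renaming the generators and their inverses, there are sets of words $W^-,W^+$ with $t\lessapprox|W^\pm|\le Ct$ and the following properties. All words in $W^+$ begin with $a$, and all words in $W^-$ begin with one other letter. For $u\in W^-$ and $v\in W^+$,
$$\|u\|,\|v\|=d/2+O(1)\qquad\text{and}\qquad|\dist(uo,vo)-d|\le2r.$$
\end{lemma}

\begin{proof}
By \eqref{eq:count}, at least $ce^{\delta d}$ words $w$ satisfy $|\,\|w\|-d|\le r$. By (G1), each can be written without cancellation as $u^{-1}v$ with $\|u\|,\|v\|=d/2+O(1)$. The angle $\phi$ at $o$ between $uo$ and $vo$ is bounded below, and
$$\dist(uo,vo)=\|u\|+\|v\|+2\log\sin(\phi/2)+o(1).$$
Sort the pairs $(u,v)$ by their first letters, and by their norms and directions up to a sufficiently small fixed error. Let $W^-,W^+$ be the two projections of the largest class. The distance estimate then holds on all of $W^-\times W^+$. Finally, $|W^-||W^+|\ge ct^{2\delta}$ and $|W^\pm|\le Ct$.
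\end{proof}

\subsection{The random graph}

Let $a$ and $b$ act by independent uniform permutations. Independently, put each vertex in a set $G$ with probability $d^{-2}$. The edges $i\to ia$ with $i\in G$ are called \emph{gates}. We set $\xi_x=0$ for $x\notin G$, so only the gates are perturbed. Let $X_0$ be $X$ without its gates. Given $X_0$, the map $i\mapsto ia$ is a uniform bijection between the known sets $G$ and $Ga$.

Call a spanning subgraph of $X$ \emph{expanding} if, for all $U\subset[n]$ and $0\le\rho\le2d$, it contains at most
\begin{equation}\label{eq:exp}
t^\eta\bigl(e^{\rho/2}|U|+e^\rho|U|^2/n\bigr)
\end{equation}
paths which have both ends in $U$ and spell a reduced word of norm at most $\rho$. This property survives the removal of edges.

\begin{lemma}\label{lem:exp}
With high probability, $X$ is connected and expanding.
\end{lemma}

\begin{proof}
Bordenave and Collins \cite{BC} proved the following. For a fixed element of the group algebra of $F$, its norm on the functions of mean zero on $[n]$ converges in probability to its norm on $\ell^2(F)$. By Haagerup's inequality \cite{Haagerup}, the latter is at most $(l+1)\|f\|_2$ for an element $f$ supported on words with $l$ letters.

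Fix a large $\ell$, and let $P$ be the sum of all $w$ with $\|w\|\le\ell+C$. The constants in this proof do not depend on $\ell$. On constant functions, $P$ acts by a number between $ce^{\delta\ell}$ and $Ce^\ell$. With high probability, it has norm at most $C\ell^2e^{\ell/2}$ on their orthogonal complement. In particular, $X$ is connected.

The segment from $o$ to $wo$ stays at bounded distance from $Fo$. So each $w$ with $\|w\|\le\rho$ occurs in $P^j$, where $j=\lceil\rho/\ell\rceil$. The number of paths is therefore at most
$$\langle P^j1_U,1_U\rangle\le(C\ell^2e^{\ell/2})^j|U|+(Ce^\ell)^j|U|^2/n.$$
If $\ell$ is large in terms of $\eta$ and $F$, this is at most \eqref{eq:exp} for large $d$.
\end{proof}

A \emph{left leg} is a path in $X_0$ which starts in $G$ and spells a word $u\in W^-$. A \emph{right leg} is a path in $X_0$ which starts in $Ga$ and spells $a^{-1}v$ with $v\in W^+$. The starting vertex is the \emph{port} of the leg. Its \emph{word} is $u$ or $v$, and its \emph{direction} is that of $uo$ or $vo$. At most $Ct$ legs end at any vertex. A vertex $x$ is \emph{regular} if at least $|W^-|/(4d^2)$ left legs and at least $|W^+|/(4d^2)$ right legs end at $x$. It is \emph{deep} if no $w\ne1$ with $\|w\|\le1.1d$ fixes $x$.

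\begin{lemma}\label{lem:regular}
With high probability, at least $n/2$ vertices are regular and deep.
\end{lemma}

\begin{proof}
Reveal the path from $x$ spelling a reduced word with $l$ letters one step at a time. It revisits a vertex with probability at most $l^2/(n-l)$. So $x$ fails to be deep with probability at most $Ct^{2.2}d^2/n=o(1)$.

If $x$ is deep, the paths from $x$ spelling $u^{-1}a$, for $u\in W^-$, form an embedded tree. The number of $u$ with $xu^{-1}\in G$ is then binomial with mean $|W^-|/d^2\to\infty$. Given that $xu^{-1}\in G$, the path from this vertex to $x$ contains a gate with probability $O(1/d)$. By the inequalities of Chebyshev and Markov, $x$ has enough left legs with probability $1-o(1)$. Right legs are treated in the same way, using the paths spelling $v^{-1}$. The expected number of exceptional vertices is thus $o(n)$.
\end{proof}

\subsection{Many arcs of length about $d$}

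Call a set $U$ of $k$ regular vertices \emph{admissible} if $t^{1+\kappa}\le k\le t^{3-\kappa}$. This depends only on $X_0$. For such a set we put
$$m=\lceil k/t^2\rceil\le2t^{1-\kappa},\qquad M=\frac{k^2}{tm^2}\ge\frac{kt^\kappa}4 .$$

\begin{lemma}\label{lem:fans}
Suppose that $X_0$ is expanding and $U$ is admissible. On each side, left and right, there are $\gtrapprox kt/m$ ports which each carry a \emph{fan}. This is a set of $\gtrapprox m$, and at most $m$, legs from that port into $U$, with directions pairwise at least $1/m$ apart.
\end{lemma}

\begin{proof}
Fix a side and divide the circle of directions into $2m$ equal sectors. We count the ordered pairs of legs into $U$ with the same port and sector. If their words are $u,u'$, then their ends are joined in $X_0$ by a path spelling $w=u^{-1}u'$. By the law of cosines, $\|w\|\le2\log(t/m)+C$.

Given $w$, the point $u^{-1}o$ lies within $d/2+C$ of both $o$ and $wo$, and hence within $(d-\|w\|)/2+C$ of their midpoint. So there are at most $Cte^{-\|w\|/2}$ choices of $u$. Summing \eqref{eq:exp} over integers $\rho$, we find that the number of pairs is
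$$\lessapprox\sum_{0\le\rho\le2\log(t/m)+C}te^{-\rho/2}\bigl(e^{\rho/2}k+e^\rho k^2/n\bigr)\lessapprox tk+\frac{t^2k^2}{mn}\le2tk.$$

There are $\gtrapprox kt$ legs into $U$. By Cauchy--Schwarz, they occupy $\gtrapprox kt$ pairs (port, sector). Keep the sectors of the more frequent parity, and one leg for each occupied pair. Each port keeps at most $m$ legs, and at most $\min(n,Ckt)\le Ckt/m$ ports keep any. So $\gtrapprox kt/m$ ports keep $\gtrapprox m$ legs.
\end{proof}

We fix the fans as a function of $X_0$ and $U$. Suppose that $i$ carries a left fan and $ia$ carries a right fan. A leg from each, with words $u$ and $v$, gives a path from $x=iu$ to $y=iv$ spelling $u^{-1}v$. We call it an \emph{arc} $e$ through the gate $i$. It crosses no other gate, so its isometry is
$$h_e=h(x,u^{-1}v)=u^{-1}\gamma_iv.$$
For small $\tau$ and $r$ we have $|\dist(o,h_eo)-d|\le1$.

Put $L=(1+\eta)d$. A \emph{rival} of $e$ is a path from $x$ to $y$ spelling a reduced word $w\ne u^{-1}v$ with $\|w\|\le L$. If $e$ has no rival, then by (G2) all other geodesics from $B_x$ to $B_y$ are longer than $d$. In that case, for $p\in B_x$ and $q\in B_y$,
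\begin{equation}\label{eq:min}
\dist(p,h_eq)=d\quad\Longrightarrow\quad d_S(p,q)=d .
\end{equation}

\begin{proposition}\label{prop:arcs}
With high probability, every admissible set $U$ of deep vertices has a family $\cE(U)$ of $\gtrapprox k^2/t$ arcs without rivals which has the following property, whatever the $\gamma_i$. At each vertex, an angular interval of length $t/k$ contains the initial or final directions of at most $C$ arcs of $\cE(U)$.
\end{proposition}

\begin{proof}
\emph{Step 1: selecting gates.} Condition on an expanding $X_0$. On each side, we group the ports carrying fans into classes. If $m>1$, each port is its own class. If $m=1$, a fan is a single leg, with word $u$ say. We then divide the circle into $\lceil k/t\rceil$ equal intervals, and classify the port by the end of its leg and by the interval containing the direction of $u^{-1}o$. Such a class has at most $Ct^2/k$ ports. In both cases, a class has at most $Ckt/(mM)$ ports.

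Let $N\gtrapprox kt/m$ be the smaller of the two numbers of fans, so that $N^2/n\gtrapprox M$. Put $s=Mt^{-K\eta}$ with $K$ a large absolute constant. Take a maximal family of gates which join two fans and use each class at most once. Suppose that it has fewer than $s$ members. After discarding the classes it uses, we are left with at least $N/2$ ports on each side and no gate between them. For a given $U$ and given discarded classes, this has probability at most $\exp(-N^2/4n)$ by Lemma \ref{lem:perm}(1). For each $k$ there are at most $(n+1)^{k+2s}$ such choices, and $(k+2s)\log(n+1)=o(N^2/n)$. So with high probability, every admissible $U$ has at least $s$ selected gates. They carry $\gtrapprox Mm^2=k^2/t$ arcs.

\emph{Step 2: directions.} By (G1), the initial direction of an arc is within $C/t$ of the direction of $u^{-1}o$. If $m=1$, then $t/k\ge1/t$. An interval of length $t/k$ at a vertex $x$ thus involves boundedly many classes, each of which gives at most one selected arc.

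If $m>1$, such an interval involves boundedly many words $u$, and each determines the gate $xu^{-1}$. Distinct words $v,v'$ in the opposite fan satisfy $\cosh\dist(vo,v'o)\ge ct^2/m^2$, which tends to infinity. If $\phi$ is the angle between the two initial directions, the law of cosines gives $\cosh\dist(vo,v'o)\le C+Ct^4\phi^2$. So $\phi\ge c/(tm)\ge ct/(2k)$, as required. The argument for final directions is symmetric.

\emph{Step 3: a rival avoids the gate of its arc.} Let $x,y$ be deep, and suppose that a rival $w=w_1w_2$ visits $i=xw_1$. Then $w_1u$ fixes $x$ and $w_2^{-1}v$ fixes $y$, and these elements are not both trivial. By (G1), $\|w_1\|+\|w_2\|\le L+C$. If one element is trivial, the other has norm at most $L+C$. If neither is, the shorter has norm at most $(L+d)/2+C$. Both cases contradict depth.

\emph{Step 4: few arcs have rivals.} We decouple the gate of an arc from the gates of its rival. Put each element of $G$ independently in an auxiliary set $J$ with probability $1/d$. Let $X_J$ be $X$ without the gates in $J$. Let $Z_U$ be the number of arcs through gates in $J$ whose ends are joined in $X_J$ by a path of norm at most $L$.

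Condition on $G$, $J$ and $X_J$, and suppose that $X_J$ is expanding and $|J|\ge n/(2d^3)$. The gates in $J$ still form a uniform bijection. So $Z_U/m^2$ is a sum as in Lemma \ref{lem:perm}(2), where $m^2z_{ij}$ counts the pairs of legs in the fans at $i$ and $j$ whose ends are so joined. At most $Ct$ legs end at each vertex, so \eqref{eq:exp} gives
$$\mu\lessapprox\frac{t^2\,(tk+t^2k^2/n)}{m^2n}\le\frac{k+k^2/t^2}{m^2}\le2t^{-\kappa}M .$$
Hence $Z_U>t^{-\kappa/2}k^2/t$ has conditional probability at most $\exp(-t^{-\kappa/2}M/2)\le\exp(-kt^{\kappa/2}/8)$. The sum of these bounds over all admissible $U$ is at most $e^{-t}$. Also $\Pr[|J|<n/(2d^3)]\le e^{-t}$.

By Lemma \ref{lem:exp} and Markov's inequality, with high probability $(X,G)$ is such that, over the choice of $J$, the probability that some $Z_U$ exceeds its threshold is at most $e^{-t/2}$. Since $Z_U\le nm^2$, this gives $\E_JZ_U\le2t^{-\kappa/2}k^2/t$ for every admissible $U$.

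A rival crosses at most $Cd$ gates. By Step 3, an arc with deep ends which has a rival is therefore counted in $Z_U$ with probability at least $d^{-1}(1-1/d)^{Cd}\ge c/d$. So there are at most $Cd\,t^{-\kappa/2}k^2/t$ such arcs. This is a vanishing proportion of the arcs from Step 1, and we let $\cE(U)$ consist of the others.
\end{proof}

\subsection{The random gluing}

Fix $X$ and $G$ for which Lemmas \ref{lem:exp} and \ref{lem:regular} and Proposition \ref{prop:arcs} hold, and fix the families $\cE(U)$. Choose the $\xi_i$, $i\in G$, independently and uniformly in the ball of radius $\tau$. For an admissible set of size $k$, put $\eps=t^{1+\kappa}/k$. Then $e^{-d}\le\eps\le1$ and $\eps m^2\le4$.

\begin{proposition}\label{prop:near}
With high probability, the following holds for every admissible set $U$ of deep vertices and every choice of points $p_x\in B$, $x\in U$. At least $k$ arcs $e:x\to y$ of $\cE(U)$ satisfy $|\dist(p_x,h_ep_y)-d|\le3\eps$.
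\end{proposition}

\begin{proof}
First fix $U$, the points, and a gate $i$. For an arc $e$ through $i$, the length in question is
$$f_e(\xi)=\dist(up_x,\ \exp(\xi)\,vp_y),\qquad\xi=\xi_i .$$
Call $e$ a \emph{hit} if $|f_e(\xi)-d|\le\eps$. The geodesic line through these two points passes at bounded distance from $o$, and its endpoints lie in two fixed disjoint closed arcs of $\partial\Hyp$. Let $\nu_e(\xi)\in\mathfrak{sl}_2(\R)$ generate the unit speed translation along this line. If the second point is moved by a Killing field $V$, the derivative of the distance is the component of $V$ along the line. This component is $\langle V,\nu_e\rangle$, for the suitably normalized Killing form.

In particular, $f_e$ is Lipschitz with a constant depending only on $F$ and $o$. We have $|f_e(0)-d|\le4r$ and $f_e(\lambda\nu_e(0))=f_e(0)+\lambda$ for small $\lambda$. If $r$ is small compared with $\tau$, it follows that $f_e>d$ on some ball of radius $c\tau$ and $f_e<d$ on a translate of that ball. Each of the parallel segments joining corresponding points of the two balls contains a subsegment of length $c\eps$ on which $e$ is a hit. Thus
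\begin{equation}\label{eq:one}
\Pr[e\text{ is a hit}]\ge c\eps .
\end{equation}

For distinct arcs $e,e'$ through $i$, let $\sigma(e,e')\ge1/m$ be the angle between their left legs plus the angle between their right legs. The endpoints of the line of $e$ are within $C/t=o(1/m)$ of the direction of the left leg and of the image under $\exp\xi$ of the direction of the right leg. The map from a pair of endpoints in our two disjoint arcs to the projective class of $\nu$ is a smooth embedding of a compact set. So $|\nu_e\wedge\nu_{e'}|\ge c\sigma(e,e')$, and the map $(f_e,f_{e'})$ has Jacobian at least $c\sigma(e,e')$ everywhere.

Since $\cosh f_e$ is a quadratic form in the entries of $\exp\xi$, the fibers of this map correspond to algebraic curves of bounded degree in a bounded part of $SL_2(\R)$. By Crofton's formula they have bounded length. The coarea formula now gives
\begin{equation}\label{eq:two}
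\Pr[e\text{ and }e'\text{ are hits}]\le C\eps^2/\sigma(e,e') .
\end{equation}

The directions in each fan are $1/m$-separated, so $\sum_{e'\ne e}\sigma(e,e')^{-1}\le Cm^2$. Suppose that $n_i$ arcs of $\cE(U)$ pass through $i$, and let $H_i$ be the number of hits among them. By \eqref{eq:one} and \eqref{eq:two},
$$\E H_i\ge c\eps n_i,\qquad \E H_i^2\le\E H_i+C\eps^2m^2n_i\le C\,\E H_i .$$
By Cauchy--Schwarz, $\Pr[H_i>0]\ge c\eps n_i$. These events are independent for different gates, and their probabilities add up to at least $c\eps|\cE(U)|\gtrapprox kt^\kappa$. By Chernoff's bound, there are fewer than $k$ hits with probability at most $\exp(-kt^{\kappa/2})$.

For each $k$, take an $\eps$-dense subset of $B$ with at most $Ct^4$ points. There are at most $(Cnt^4)^k$ choices of $U$ and of points $p_x$ in this subset. With high probability all of these choices, for all $k$, give at least $k$ hits. Moving each point by at most $\eps$ changes each length by at most $2\eps$, which proves the proposition.
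\end{proof}

\subsection{End of the proof}

Fix a gluing for which Proposition \ref{prop:near} holds. Let $A\subset S$ be a measurable set with no two points at distance $d$. List the areas of $A\cap B_x$, for $x$ regular and deep, in decreasing order $\lambda_1\ge\lambda_2\ge\cdots$.

Let $t^{1+\kappa}\le k\le t^{3-\kappa}$ with $\lambda_k>0$, and let $U$ consist of the first $k$ vertices. For $x\in U$, choose a Borel set $A_x\subset A\cap B_x$ of area $\lambda_k$. Averaging Proposition \ref{prop:near} over independent uniform points $p_x\in A_x$ shows that the sum in Lemma \ref{lem:analytic}, for the family $\cE(U)$, is at least $k\lambda_k^2$. By \eqref{eq:min} and Proposition \ref{prop:arcs}, that lemma applies with $\mu=Ct^\kappa$. So $k\lambda_k^2\le Cd\,t^\kappa\eps k\lambda_k$, that is,
$$\lambda_k\le Cd\,t^{1+2\kappa}/k .$$
For smaller $k$ we use $\lambda_k\le|B|$, and for larger $k$ we use monotonicity. This gives
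$$\sum_k\lambda_k\le Ct^{1+\kappa}+Cd^2t^{1+2\kappa}+Cd\,t^{1+3\kappa}\le t^{1+4\kappa}.$$
The discs at regular deep vertices have total area at least $ct^3$. A measurable coloring therefore needs at least $ct^{2-4\kappa}\ge t^{2-5\kappa}$ colors. As $t^2=e^d$ and $\kappa$ was arbitrary, Theorem \ref{thm:meas} follows.

\end{document}
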